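\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\SA}{{\mathcal{A}}}
\newcommand{\SC}{{\mathcal{C}}}
\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{An elementary proof of the h--principle for Contact Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53D10. Secondary: 57R30.}
\keywords{contact structures, foliations, h--principle.}

\begin{abstract}
We give a short and self--contained proof of the existence h--principle for contact foliations on closed 4--folds, due to Casals, del Pino and Presas. The proof applies to 3--dimensional leaves in any codimension, hence also to families, and it uses no earlier h--principle. Once overtwisted disks have been inserted, the plane field is deformed by just two explicit formulas, for each of which the contact condition is linear.
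\end{abstract}
\maketitle

The subject of this article is the existence of contact structures along the leaves of a foliation. Casals, del Pino and Presas \cite{CPP} proved that, for a codimension--1 foliation of a closed 4--fold, this is a purely homotopical question. We prove their theorem by a direct construction.\\

For a single closed 3--fold the result goes back to Lutz and Martinet \cite{Lu,Ma}. The foliated argument in \cite{CPP} rests on three substantial tools: Thurston's triangulations in general position \cite{Th}, Gromov's h--principle for open manifolds \cite{Gr}, and the parametric and relative form of Eliashberg's classification of overtwisted structures \cite{El}. Borman, Eliashberg and Murphy extended the theorem to all dimensions and codimensions \cite[Theorem 1.5]{BEM}, by way of their parametric h--principle for overtwisted structures, which also depends on Gromov's theorem. Huang's alternative proof of the classification \cite{Hu} concerns isotopy classes, and does not supply the parametric statement needed here. Thus both proofs of the foliated theorem delegate the main difficulty, extending a family of contact structures over a ball, to the overtwisted h--principle. We settle that difficulty by a computation.\\

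Throughout, $V$ is a closed manifold and $\SF$ is a smooth oriented foliation of $V$ with 3--dimensional leaves and codimension $q\geq0$. A \emph{foliated almost contact structure} is a pair $(\xi,J)$, where $\xi\subset T\SF$ is a cooriented, hence oriented, plane field and $J$ is a complex structure on $\xi$ inducing its orientation. We call $\xi$ a \emph{contact foliation} if it is a positive contact structure on each leaf. As in \cite{CPP}, the spaces of these objects are denoted by $\SA(V,\SF)$ and $\SC(V,\SF)$.

\begin{theorem}\label{thm:main}
Every $(\xi,J)\in\SA(V,\SF)$ is the starting point of a path $(\xi_\tau,J_\tau)$, $\tau\in[0,1]$, in $\SA(V,\SF)$ such that $\xi_1$ is a contact foliation.
\end{theorem}

The case $q=1$ is \cite[Theorem 1]{CPP}. Since $q$ is arbitrary, the parametric version \cite[Corollary 2]{CPP} follows from the statement itself. As in that article, the homotopies may move the base point.

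\begin{corollary}\label{cor:main}
Every family in $\SA(V,\SF)$ parametrized by a closed manifold, in particular by a sphere $\S^k$, is homotopic to a family of contact foliations.
\end{corollary}

The proof has three steps. We insert a family of overtwisted disks in each chart of a cover. We then make the plane field contact outside finitely many disjoint boxes, the holes. Finally, we join each hole to overtwisted disks by transverse arcs, and fill it. The boundary of a thin tube around such an arc flares out along the disk, and so becomes an annulus with a hyperbolic closed characteristic leaf. In a collar of this annulus, formula (\ref{eq:main}) makes the plane field contact, for all values of the parameter at once. The only outside facts we use are Darboux's theorem, the isotopy extension theorem and general position for arcs.\\

Several of the ideas are borrowed. The plan of creating holes and connecting them to overtwisted disks is Eliashberg's \cite{El}. Our disjoint families of disks are an overtwisted basis in the sense of \cite{BEM}, and our stacks of thin holes resemble the saucers of that article. Creating contactness from the holonomy of a closed leaf, and spreading it along Legendrian curves, are techniques of Eliashberg and Thurston \cite[Chapter 2]{ET}; see also \cite{Al,Bo}. The linearity of the contact condition in the coefficient normal to a surface is the basis of Giroux's convexity \cite{Gi}. Formula (\ref{eq:main}) combines these techniques, and can be read as an explicit 3--dimensional form of the conjugation argument in \cite[Section 4]{BEM}. Our contribution is the observation that this formula and a sawtooth function suffice for the whole proof.\\

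Section \ref{sec:defs} sets up the vocabulary. Section \ref{sec:local} contains the two formulas and uses the second one to fill a hole. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:proof}.

\section{Holes and Sinks}\label{sec:defs}

This section records the contact condition in coordinates, defines the two kinds of regions that appear in the proof, and recalls a classical fact about transverse paths.

\subsection{Foliated plane fields}

The complex structures inducing a given orientation on a plane form a contractible space. Hence $J$ can be carried along any homotopy of $\xi$, and we omit it from now on.\\

Forms, exterior derivatives, vector fields and paths are all leafwise. A \emph{chart} is a foliation chart with positively oriented coordinates $(x,y,z)$ on the plaques and transverse coordinate $t\in\R^q$. A \emph{cube} is a product of compact intervals in $\R^q$. We say that $\xi=\ker\alpha$ is \emph{contact at a point} if $\alpha\wedge d\alpha>0$ there; this is an open condition. For $\alpha=dz+P\,dy+R\,dx$ we have
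\begin{equation}\label{eq:curv}
\alpha\wedge d\alpha=(P_x-R_y+PR_z-RP_z)\,dx\wedge dy\wedge dz.
\end{equation}

\begin{definition}
A \emph{box} is a subset $Q=[x_0,x_1]\times[y_0,y_1]\times[z_0,z_1]\times T$ of a chart, with $T$ a cube, near which
$$\xi=\ker(dz+p\,dy),\qquad p>0.$$
A \emph{slab} of $Q$ is a box $Q\cap\{x\geq x_1-\eta\}$ with $0<\eta<x_1-x_0$. A \emph{hole} is a box such that $\xi$ is contact at every point of its boundary, including the points over $\partial T$.
\end{definition}

By (\ref{eq:curv}), the contact condition in a box is $p_x>0$. After rescaling we may assume that $y$ and $z$ range over $[0,1]$. The segment $\{x=x_0,\ y=z\}$, oriented upwards, is then called the \emph{diagonal} of the box. It is positively transverse to $\xi$, because $1+p>0$.

\subsection{The overtwisted model}

Fix a smooth function $c:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. In cylindrical coordinates $(r,\theta,s)$ on $\R^3$, set
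$$\alpha_{ot}=\cos r\,ds+r\sin r\,d\theta-c(r)\,dr.$$
This is the usual overtwisted form with one extra term. It is contact, since $\alpha_{ot}\wedge d\alpha_{ot}=(r+\sin r\cos r)\,dr\wedge d\theta\wedge ds$.

\begin{definition}
A \emph{sink} is a subset $Y\times T$ of a chart, with $Y=\{r\leq4,\ s_0\leq s\leq s_1\}$ and $T$ a cube, near which $\xi=\ker\alpha_{ot}$. Its \emph{axis} is the segment $Y\cap\{r=0\}$, oriented upwards.
\end{definition}

The height $s_1-s_0>0$ is arbitrary. Therefore a sink contains any finite number of disjoint sinks, which we call \emph{slices}.

\subsection{Transverse paths}

\begin{lemma}\label{lem:paths}
In a connected cooriented contact 3--fold, any point can be joined to any other by a positively transverse path, with prescribed positively transverse germs at its ends.
\end{lemma}
\begin{proof}
Positively transverse vectors form a convex cone, so corners can be rounded. It thus suffices to join two points near the centre of a Darboux chart with form $dz+r^2d\theta$. Upward vertical segments are positively transverse. So are radial segments tilted slightly upwards, and so are the descending helices $r=r_0$, $z=\mathrm{const}-r_0^2\theta/2$. Move radially to a helix, follow it to a level below the target, move radially to the vertical line through the target, and go up.
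\end{proof}

\section{Local Models}\label{sec:local}

Subsections \ref{ssec:slabs} and \ref{ssec:annulus} contain the two deformations. In Subsection \ref{ssec:fill} we fill a hole that is joined to a sink by a transverse arc.

\subsection{Slabs}\label{ssec:slabs}

The first deformation confines the failure of the contact condition to slabs, which can be as thin as we wish.

\begin{lemma}\label{lem:slabs}
Let $Q_1,\dots,Q_n$ be boxes in the same chart, $H_i$ a slab of $Q_i$, and $C\subset\bigcup\Int Q_i$ a compact set. There is a homotopy of $\xi$, supported in $\bigcup Q_i$, which only increases $p$ and has the following effect. Outside $\bigcup\Int H_i$, the new plane field is contact on $C$ and wherever $\xi$ was contact.
\end{lemma}
\begin{proof}
Write $Q_i=[a_i,b_i]\times Q_i'$ and $H_i=[b_i-\eta_i,b_i]\times Q_i'$. Choose smooth non--negative functions $\psi_i(x)$ and $\chi_i(y,z,t)$, positive exactly on $(a_i,b_i)$ and $\Int Q_i'$ respectively, with $\psi_i'>0$ on $(a_i,b_i-\eta_i]$. Put $f=\sum\chi_i\psi_i$. Then $f_x\geq0$ outside $\bigcup\Int H_i$, and $f_x>0$ on the compact set $C\setminus\bigcup\Int H_i$. Replace $p$ by $p+\lambda f$, and let $\lambda$ grow from $0$ to a large constant.
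\end{proof}

\subsection{Annuli with a closed leaf}\label{ssec:annulus}

The second deformation removes the failure altogether. It takes place in a collar
$$W=[0,1]\times\S^1\times[s_-,s_+]\times T,\qquad s_-<0<s_+,$$
embedded in $V$, with oriented leafwise coordinates $(\rho,\theta,s)$ and transverse coordinate $t\in T$.

\begin{lemma}\label{lem:annulus}
Suppose that $\xi=\ker(ds+u\,d\theta)$ on $W$ and that $\xi$ is contact on $\partial W$. Suppose also that, on the face $\{\rho=0\}$,
\begin{equation}\label{eq:sign}
su>0\ \text{ for }s\neq0,\qquad u_s>0\ \text{ for }s=0.
\end{equation}
Then a homotopy supported in $W$ makes $\xi$ contact on $W$.
\end{lemma}
\begin{proof}
Consider the function $\varphi(s)=s^2/\big((s-s_-)(s_+-s)\big)$ on $(s_-,s_+)$. Its derivative has the sign of $s$, and tends to $\pm\infty$ as $s\to s_\pm$. By (\ref{eq:sign}), for a large constant $k$ the function
$$E=u_s+k\varphi'u$$
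is positive on $\{\rho=0\}$. Moreover $E\to+\infty$ as $s\to s_\pm$, uniformly for small $\rho$. Hence there is $\varepsilon\in(0,1/3)$ such that, on $\{\rho\leq3\varepsilon\}$, we have $E\geq\varepsilon$ and $\xi$ is contact.\\

Choose a smooth function $a(\rho)$ which vanishes outside $(\varepsilon,1)$ and has $a'<0$ on $[2\varepsilon,1)$. Then choose $b(\rho)\geq0$, supported in $(0,3\varepsilon)$, with $\varepsilon b\geq a'$ on $[\varepsilon,2\varepsilon]$. In this way $bE-a'$ is non--negative, and it is positive for $2\varepsilon\leq\rho<1$. Let $\chi(t)\geq0$ be smooth and positive exactly on $\Int T$, and set $g=\chi(t)e^{-k\varphi(s)}$. For $\lambda\geq0$ define
\begin{equation}\label{eq:main}
\alpha_\lambda=ds+u\,d\theta-\lambda g\,\big(a(\rho)\,d\theta+b(\rho)\,d\rho\big).
\end{equation}
This form vanishes nowhere, and the added term extends smoothly by zero outside $W$. Apply (\ref{eq:curv}) with $P=u-\lambda ga$ and $R=-\lambda gb$. The terms in $\lambda^2$ cancel and $gu_s-g_su=gE$, so
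$$\alpha_\lambda\wedge d\alpha_\lambda=\big(u_\rho+\lambda g\,(bE-a')\big)\,d\rho\wedge d\theta\wedge ds.$$
The coefficient of $\lambda$ is non--negative. It is positive on the compact set $\{u_\rho\leq0\}$, which lies in $\Int W\cap\{\rho>3\varepsilon\}$. Thus $\alpha_\lambda$ is contact on $W$ for large $\lambda$.
\end{proof}

\subsection{Filling a hole}\label{ssec:fill}

\begin{lemma}\label{lem:fill}
Let $U\times T$ be a subset of a chart, with $U\subset\R^3$ open and $T$ a cube. Suppose that it contains a hole $H\times T$ and a sink $Y\times T$, which are disjoint and whose leafwise coordinates do not depend on $t$. Assume that:
\begin{itemize}
\item[a.] $\xi$ is contact on $(U\setminus H)\times T$;
\item[b.] there is an embedded arc $\gamma\subset U$, positively transverse to $\xi$ for all $t\in T$, which begins with the axis of $Y$, ends with the diagonal of $H$, and has no other points in $Y\cup H$.
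\end{itemize}
Then a homotopy with compact support in $U\times T$ makes $\xi$ contact on $U\times T$.
\end{lemma}
\begin{proof}
Let $C$ be the set of points of $U\times T$ at which $\xi$ is not contact. It is a compact subset of the interior of the hole. We construct a collar which contains $C$ and satisfies the hypotheses of Lemma \ref{lem:annulus}. All the choices below are smooth in $t$, which we leave out of the notation.\\

\emph{Radial coordinates.} Extend the coordinates of $Y$ to oriented coordinates $(v,s)\in\R^2\times\R$ on a neighborhood of $Y\cup\gamma\cup H$, so that $\gamma$ is a segment of the line $v=0$ and, near $H$,
$$v=(x-x_0,\ y-z),\qquad s=y+z+\mathrm{const}.$$
The field $\partial_s$ is positively transverse to $\xi$ near $\gamma\cup H$. There $\xi$ is a connection for the projection to the $v$--plane. Starting at the line $v=0$, lift the rays of the $v$--plane to curves tangent to $\xi$, and redefine $s$ to be constant along these lifts. Since parallel transport is a smooth diffeomorphism wherever it is defined, this yields new coordinates on the open set $\Omega$ swept out by the lifts. Nothing changes near the axis of $Y$, where $c=0$.\\

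The set $\Omega$ contains $H$. Indeed, follow the lift of a ray backwards from a point of $H$. Both $x-x_0$ and $y-z$ shrink to zero, while the equation $dz=-p\,dy$, with $p>0$, makes $y$ and $z$ move towards each other. So the lift stays in $H$ and arrives at the diagonal. If it starts in $\Int H$, it arrives at an interior point of the diagonal.\\

Let $(r,\theta)$ be polar coordinates for $v$. As $\partial_r$ is now tangent to $\xi$, we have $\xi=\ker(ds+u\,d\theta)$ on $\Omega$, with $u=0$ at $r=0$. Since $\xi$ is contact along $\gamma$, we have $u_r>0$ for small $r>0$. Fix $\delta>0$ so small that the tube $\{r\leq\delta\}$ around $\gamma$ lies in $\Omega$ and misses $C$, that $u>0$ on $\{r=\delta\}$, and that $c=0$ near $[0,\delta]$.\\

\emph{The annulus.} Let $[s_-,s_+]$ be the range of $s$ on $\gamma$. Choose a smooth non--increasing function $h$ on this interval such that $h(s_-)=4$, $h'<-1$ wherever $h\geq1$, and $h=\delta$ from the middle height of $Y$ onwards. Translate $s$ so that $h(0)=\pi$. Let $A$ be the annulus $\{r=h(s)\}$, defined with the coordinates of the sink inside $Y$ and with those of $\Omega$ above $Y$. Inside $Y$,
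$$\alpha_{ot}|_A=\big(\cos h-c(h)\,h'\big)\,ds+h\sin h\,d\theta.$$
The coefficient of $ds$ is positive, by the choice of $h$. The coefficient of $d\theta$ has the sign of $s$ and has a simple zero at $s=0$. Above $Y$ both coefficients are positive, by the choice of $\delta$. Therefore $\xi\cap TA$ is the kernel of a form $ds+u\,d\theta$ which satisfies (\ref{eq:sign}).\\

\emph{The collar.} In particular, $\xi$ is transverse to $A$. A partition of unity gives a vector field $X$ which is tangent to $\xi$, is transverse to $A$, points away from $\gamma$, and equals $\partial_r$ on the part of $\Omega\cap\{r\geq\delta\}$ above $Y$. Each point of $C$ is joined to $A$ by a radial segment in $H$, and these segments form a compact set. Flow each point of $A$ along $X$ for a positive time, depending smoothly on the point, chosen so as to cover a small neighborhood of these segments and to be very short away from them. Rescale this time to $\rho\in[0,1]$. We obtain an embedded collar $W\subset U\times T$ with coordinates $(\rho,\theta,s,t)$, whose face $\{\rho=0\}$ is $A$ and whose interior contains $C$.\\

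The field $\partial_\rho$ is tangent to $\xi$. The field $\partial_s$ is positively transverse to $\xi$: above $Y$ by the normal form on $\Omega$, and elsewhere because the collar is thin. Hence $\xi=\ker(ds+u\,d\theta)$ on $W$, and Lemma \ref{lem:annulus} applies.
\end{proof}

\begin{remark}
Overtwistedness enters the article only through the change of sign of $h\sin h$ at $h=\pi$. The circle $\{s=0\}\subset A$ is the boundary of an overtwisted disk.
\end{remark}

\section{Proof of the h--Principle}\label{sec:proof}

We now carry out the three steps described in the introduction. The plane field is still called $\xi$ after each homotopy. Fix a Riemannian metric on $V$.

\subsection{Inserting the sinks}

A \emph{core} is a subset $B\times D$ of a chart $\R^3\times\R^q$, where $B$ is the closed unit ball and $D$ is a cube.

\begin{proposition}\label{prop:sinks}
There are finitely many cores whose interiors cover $V$, and a number $\varepsilon>0$, such that:
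\begin{itemize}
\item[a.] the $\varepsilon$--neighborhood of each core lies in its chart;
\item[b.] after a homotopy of $\xi$, each core $B\times D$ contains a sink $Y\times D$. These sinks are pairwise disjoint, and the sets $Y\times\{t\}$ have diameter less than $\varepsilon$.
\end{itemize}
\end{proposition}
\begin{proof}
We first find cores with pairwise disjoint transversals $\{b\}\times D$, where $b\in\Int B$. Start with any finite cover by interiors of cores, and treat its members in turn. Let $B\times D$ be the current one. For each $t\in D$, the transversals already chosen meet $B\times\{t\}$ in a finite set. So they miss $B_t\times D_t$, for some small ball $B_t\subset\Int B$ and some cube $D_t$ centered at $t$. Cover $D$ by the interiors of finitely many cubes $D_t$, and pick distinct points in the corresponding balls $B_t$. Replace $B\times D$ by these cores $B\times D_t$, with the transversals through the chosen points.\\

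Now choose $\varepsilon$ as in (a). Using a homothety, place a tiny copy $Y$ of the model cylinder around each point $b$, so that the sets $Y\times D$ have disjoint contractible neighborhoods. On such a neighborhood any two cooriented plane fields are homotopic, being maps from a contractible set to $\S^2$. Take a homotopy from $\xi$ to $\ker\alpha_{ot}$ and cut it off away from $Y\times D$.
\end{proof}

\subsection{Creating the holes}

\begin{proposition}\label{prop:holes}
After a homotopy which is constant near the sinks, $\xi$ is contact outside finitely many holes, disjoint from each other and from the sinks. Each hole has diameter less than $\varepsilon$, lies in a core, and has the same transverse coordinate $t$ as that core.
\end{proposition}
\begin{proof}
Fix a vector field $Z$ positively transverse to $\xi$. Cover $V$ by compact sets $K_1,\dots,K_m$, each contained in a chart of the form $\R^3\times\Int D'$ in which $\partial_z$ is a positive multiple of $Z$. We take these charts of diameter less than $\varepsilon$, each inside a core and sharing its coordinate $t$. Assume inductively that $\xi$ is positively transverse to $Z$, and that it is contact on $K_1\cup\dots\cup K_{j-1}$ outside finitely many holes as in the statement.\\

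Let $K'$ be a compact neighborhood of $K_j$ in its chart, and write $\xi=\ker(dz+P\,dy+R\,dx)$. Cut $R$ off to a compactly supported function $\widetilde R$ which equals $R$ near $K'$. Replace $z$ by the function which agrees with it on $\{x=0\}$ and is constant along the complete vector field $\partial_x-\widetilde R\,\partial_z$. Then $\xi=\ker(dz+p\,dy)$ near $K'$. Replacing $z$ by $z-My$, for a large constant $M$, we get $p>0$ near $K'$. The direction of $\partial_z$ has not changed.\\

Let $C$ be the set of points of $K'$, outside the existing holes, at which $\xi$ is not contact. It is compact, since $\xi$ is contact on the boundaries of the holes. It misses the closed set $F$ formed by these holes, the sinks and $K_1,\dots,K_{j-1}$. Cover $C$ by the interiors of finitely many boxes disjoint from $F$, so small that those which meet $K_j$ lie in $K'$. We may assume that their $x$--intervals have distinct right endpoints, and then the boxes have pairwise disjoint slabs.\\

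Apply Lemma \ref{lem:slabs}. The new plane field is positively transverse to $Z$ and unchanged near $F$. It is contact on $K'$, except in the old holes and in the interiors of the slabs. Hence the slabs which meet $K_j$ are holes, and we add them to the list. The other slabs miss $K_1\cup\dots\cup K_j$, so the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Propositions \ref{prop:sinks} and \ref{prop:holes}. Assign to each hole its own slice of the sink in its core, with all the slices disjoint; from now on these slices are the sinks. It suffices to fill one hole by a homotopy which is constant near the other holes and their sinks, since we can then repeat the process. So fix a hole, lying over a cube $T$, and work in the part $\R^3\times T$ of the chart of its core. The obstacle to using Lemma \ref{lem:fill} directly is that one arc need not be transverse for all $t\in T$. We therefore use several arcs, and split the hole among them.\\

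\emph{Paths.} For each $t\in T$, a segment in $B\times\{t\}$ joins the hole to its sink. Along their leaves, the holes and sinks consist of disjoint closed 3--balls of diameter less than $\varepsilon$. The segment meets finitely many of these balls, and they lie in the plaque $\R^3\times\{t\}$ by Proposition \ref{prop:sinks}.a. Going around them, we see that a single component $O_t$ of the complement of all the holes and sinks in this plaque surrounds both our hole and its sink. Note that $\xi$ is contact on $O_t$.\\

Since $T$ is a cube, the isotopy extension theorem lets us change the coordinates on the plaques so that the hole and its sink, together with their own leafwise coordinates, do not depend on $t$. Write them as $H\times T$ and $Y\times T$, with $H=[0,1]^3$. The set $C$ of points of the hole at which $\xi$ is not contact is a compact subset of its interior, so it lies in $\{x<x_*\}$ for some $x_*\in(0,1)$. Take an open cylinder $Y^+\supset Y$ such that $\xi=\ker\alpha_{ot}$ on $Y^+\times T$ and this set meets no hole and no other sink. Fix a point $o\in Y^+\setminus Y$.\\

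For each $t\in T$, Lemma \ref{lem:paths} gives a positively transverse path which starts at $o$, runs in $O_t$, and arrives at the point $(x_*,0,0)\in\partial H$ along the line $\{x=x_*,\ y=z\}$. The same path has these properties for all nearby values of $t$. By compactness there are cubes $T_1,\dots,T_n\subset T$, whose interiors cover the projection of $C$, and paths $\gamma_1,\dots,\gamma_n$, such that $\gamma_i$ has these properties for all $t\in T_i$.\\

Choose disjoint slices $Y_1,\dots,Y_n$ of $Y$. Their complement in $Y^+$ is connected, and $\xi$ does not depend on $t$ there. By Lemma \ref{lem:paths} we can prolong $\gamma_i$ backwards inside $Y^+$, so that it begins with the axis of $Y_i$ and otherwise avoids all these slices. A small perturbation makes the paths embedded and pairwise disjoint in $\R^3$, with $\gamma_i$ arriving along the line $\{x=x_i,\ y=z\}$ for distinct numbers $x_i\in(x_*,1)$. Continue $\gamma_i$ along this line across $H$, up to $(x_i,1,1)$.\\

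\emph{Splitting the hole.} Take $\eta>0$ so small that the intervals $[x_i,x_i+\eta]$ are disjoint and contained in $(0,1)$, and put $H_i=[x_i,x_i+\eta]\times[0,1]^2$. Apply Lemma \ref{lem:slabs} to the set $C$, the boxes $[0,x_i+\eta]\times[0,1]^2\times T_i$ and their slabs $H_i\times T_i$. Afterwards these slabs are holes, and $\xi$ is contact on the rest of $H\times T$. The arc $\gamma_i$ ends with the diagonal of $H_i$. It is still positively transverse for $t\in T_i$, because $\xi$ has not changed outside $H$ and $p$ is still positive in $H$.\\

\emph{Filling.} The compact sets $Y_i\cup\gamma_i\cup H_i\subset\R^3$ are pairwise disjoint. Choose disjoint neighborhoods $U_i$ of them, so small that $U_i\times T_i$ misses the other holes of Proposition \ref{prop:holes} and their sinks. Lemma \ref{lem:fill} applies in each $U_i\times T_i$. It makes $\xi$ contact there and changes nothing elsewhere. This fills the hole and proves the theorem.\hfill$\Box$

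\subsection{Proof of Corollary \ref{cor:main}}

Let $K$ be the closed manifold of parameters. After a small homotopy the family is smooth. It is then a foliated almost contact structure on $V\times K$, for the foliation whose leaves are the sets $L\times\{\kappa\}$, with $L$ a leaf of $\SF$ and $\kappa\in K$. Theorem \ref{thm:main}, in codimension $q+\dim K$, gives the required homotopy.\hfill$\Box$\\

We end with two comments on the scope of the argument. For $q=0$ it is a proof of the Lutz--Martinet theorem which uses neither surgery nor obstruction theory. Also, the compactness of $V$ is only a convenience. If $V$ is open, one uses locally finite covers and lets $\varepsilon$ vary from core to core. Each compact set is then modified finitely many times, so the homotopies can be concatenated.

\end{document}
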